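\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Direct Scattering and a Uniform Weyl Law for the Benjamin-Ono Equation with Arbitrary Rational Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the Benjamin-Ono scattering data in closed form for every real square-integrable rational initial condition, and we locate the zeros of the resulting Evans function. If there are $P$ poles in the upper half-plane, the number of eigenvalues below any negative level differs from its semiclassical value by at most $2P$, for every value of the dispersion. When the residues are imaginary the bound is $P$, which is optimal. A similar bound holds for the reflection coefficient.
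\end{abstract}

\section{Introduction}

Long internal waves in a deep fluid are modeled by the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
u_t+2uu_x+\epsilon\mathcal H[u_{xx}]=0,\qquad u(x,0)=u_0(x),\qquad x\in\mathbb R,
\end{equation}
where $\epsilon>0$ and $\mathcal H[u](x):=\pi^{-1}\,\mathrm{p.v.}\!\int u(y)(y-x)^{-1}dy$. The inverse-scattering transform of Fokas and Ablowitz \cite{FA} encodes $u_0$ in negative eigenvalues $\lambda_j$, one for each soliton, phase constants $\gamma_j$, and a reflection coefficient $\beta$. Wu \cite{Wu16,Wu17} made the direct transform rigorous in weighted spaces, and Frank and Read \cite{FR} have recently shown that it extends to a homeomorphism on real $L^2(\mathbb R)$.

These general results do not evaluate the data of a given $u_0$. Building on an example in \cite{KAS}, Miller and Wetzel \cite{MW1} did so for integrable rational $u_0$ whose poles in the upper half-plane are simple and have distinct real parts. Their eigenvalues are the zeros of a determinant of contour integrals. A determinantal solution of \eqref{BO} itself was later found for simple poles, without the integrability condition \cite{BGGM}.

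We first remove all three restrictions of \cite{MW1}. We then determine, up to an explicit error, how many zeros the determinant has and where they lie. With $[y]_+:=\max(y,0)$, put
\begin{align*}
\N(\lambda)&:=\#\{j:\lambda_j<\lambda\},&
\N_0(\lambda)&:=\frac1{2\pi\epsilon}\int_{\mathbb R}[u_0+\lambda]_+\,dx,&&\lambda<0,\\
\N(\lambda)&:=\frac1{4\pi^2}\int_\lambda^\infty\frac{|\beta(E)|^2}{E}\,dE,&
\N_0(\lambda)&:=\frac1{2\pi\epsilon}\int_{\mathbb R}[-u_0-\lambda]_+\,dx,&&\lambda>0.
\end{align*}

\begin{theorem}\label{main}
Let $u_0\in L^2(\mathbb R)$ be real and rational, with $P$ poles in the upper half-plane counted with multiplicity. Let $\kappa=1$ if every residue of $u_0$ has zero real part, and $\kappa=2$ otherwise. Then for every $\epsilon>0$,
\begin{align}
|\N(\lambda)-\N_0(\lambda)|&\le\kappa P&&\text{for all }\lambda<0,\label{neg}\\
|\N(\lambda)-\N_0(\lambda)|&\le(\kappa+1)P&&\text{for all }\lambda>0.\label{pos}
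\end{align}
For $\kappa=1$ and each $P\ge1$, the right-hand side of \eqref{neg} cannot be decreased.
\end{theorem}

The case $\kappa=1$ includes all real linear combinations of Lorentzians. We do not know whether \eqref{neg} holds with $\kappa=1$ for arbitrary residues.

Matsuno \cite{M81,M82} predicted from trace formulas that $\N\sim\N_0$ as $\epsilon\to0$. The closest rigorous work is \cite{MW2}, which confirms this by steepest descent for a fixed rational potential with simple poles and a single extremum, subject to a hypothesis on the deformation of contours. In that regime \cite{MW2} also gives finer information, including phases, which we do not estimate. Periodic analogues are in \cite{Gassot}. Theorem~\ref{main} involves no limit, and its constants depend on $P$ alone. It therefore holds near $\lambda=0$, at degenerate turning points, for potentials that change sign, and for potentials that depend on $\epsilon$. This uniformity also lets us carry out, with a rate for the eigenvalue count, the passage to nonrational potentials suggested in \cite{MW1} (Corollary~\ref{dense}).

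\section{Background}

Time plays no further role, so we write $u$ for $u_0$. Replacing $u(x)$ by $u(\epsilon x)$ reduces the problem to $\epsilon=1$ without changing $P$, $\kappa$, $\N$ or $\N_0$. We take $\epsilon=1$ except in Section~\ref{conseq}.

Let $\Pi$ be the open upper half-plane, and let $\mathcal C^+$ be the orthogonal projection of $L^2(\mathbb R)$ onto the Hardy space $\mathbb H^+$ of $\Pi$. An asterisk denotes complex conjugation, and $\mathcal D:=-i\partial_x$. The Lax operator $\mathcal L:=\mathcal D-\mathcal C^+u$ is self-adjoint on $\mathbb H^+$ with essential spectrum $[0,\infty)$; see \cite{KLV}. Off its spectrum define
\begin{equation}\label{Wm}
W:=1+(\mathcal L-\lambda)^{-1}\mathcal C^+u,\qquad
m(\lambda):=\int_{\mathbb R}u\,(W-1)\,dx=\int\frac{d\nu(E)}{E-\lambda},
\end{equation}
where $\nu$ is the spectral measure of $\mathcal C^+u$.

For rational $u$ we have $u(x)=a/x+O(x^{-2})$ with $a\in\mathbb R$. Let $f$ be the real antiderivative of $u$ with $f(x)-a\log x\to0$ as $x\to+\infty$, and set
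\[
h(x):=\lambda x+f(x),\qquad V(x):=h'(x)=\lambda+u(x).
\]

\begin{definition}[Scattering data]
The scattering data of $u$ consist of the following.
\begin{itemize}
\item The negative eigenvalues $\lambda_1<\lambda_2<\cdots$ of $\mathcal L$. The eigenfunctions are normalized by $x\Phi_j(x)\to1$ as $|x|\to\infty$.
\item The phase constants $\gamma_j$ in the expansion
\[
W(x;\lambda)=-i\Phi_j(x)/(\lambda-\lambda_j)+(x+\gamma_j)\Phi_j(x)+O(\lambda-\lambda_j).
\]
\item The reflection coefficient $\beta(\lambda):=\lim_{x\to+\infty}e^{-ih(x)}(W_+(x;\lambda)-1)$ for $\lambda>0$, where the Jost solution $W_+$ is the boundary value of $W$ from $\I\lambda>0$.
\end{itemize}
\end{definition}

For $a=0$ these are the data used in \cite{FA,MW1}. For $a\ne0$ the phase $h$ contains the long-range correction, as in \cite{FR}. The existence of all these quantities is part of what we prove next.

\section{Direct scattering for rational potentials}

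\subsection{Rational potentials}

Let the distinct poles $z_p\in\Pi$ of $u$ have orders $n_p$ and residues $c_p$. Then $P=\sum n_p$, and $a=2\R c$ with $c:=\sum c_p$. Let $\mathcal R$ be the space with basis $(z-z_p)^{-q}$, $1\le q\le n_p$. For $\rho\in\mathcal R$ put
\[
\sigma(\rho):=\lim_{z\to\infty}z\rho(z),\qquad \mathbf Z\rho:=z\rho-\sigma(\rho)\in\mathcal R,
\]
so that $\tr\mathbf Z=\sum n_pz_p$. If $w$ is bounded and analytic in $\Pi$, then $uw-\mathcal C^+[uw]\in\mathcal R$ is the sum of the principal parts of $uw$ in $\Pi$. As in \cite{KAS,MW1}, the spectral problem thus reduces to
\begin{equation}\label{ode}
iw'+Vw=g,\qquad g\in\mathbb C+\mathcal R.
\end{equation}

Take $\lambda\ne0$ with $0\le\arg\lambda<2\pi$, and set $\theta:=3\pi/2-\arg\lambda$. Fix $R>\max|z_p|$. Let $\ell(z)$ be a path that comes from infinity along the ray of argument $\theta$, follows the circle of radius $R$ from argument $\theta$ to argument $\pi$, and then goes to $z$. Continuing $f$ from its value at $-R$, we obtain a solution of \eqref{ode}:
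\begin{equation}\label{wg}
w_g(z):=-ie^{ih(z)}\int_{\ell(z)}e^{-ih(\zeta)}g(\zeta)\,d\zeta.
\end{equation}

\begin{lemma}\label{infty}
Continue $w_g$ through $|z|\ge R$. If $\lambda\notin[0,\infty)$, then $w_g=g/V+O(z^{-2})$ as $z\to\infty$ in $0\le\arg z\le\pi$, locally uniformly in $\lambda$. If $\lambda>0$, the same holds with a constant multiple of $e^{ih}$ added in $0\le\arg z\le\pi/2$.
\end{lemma}

\begin{proof}
If $|\arg z-\theta|\le3\pi/2-2\delta$, deform $\ell(z)$ to a ray $z+e^{i\varphi}\mathbb R^+$ with $|\varphi-\theta|\le\pi/2-\delta$ and $|\varphi-\arg z|\le\pi-\delta$. On this ray $|\zeta|\ge|z|\sin\delta$, the factor $e^{-i\lambda(\zeta-z)}$ decays exponentially, and $\I f$ is bounded because $a$ is real. Since $(g/V)'=O(\zeta^{-2})$, one integration by parts gives the estimate. For $\lambda>0$ and $\arg z\le\pi/2$, apply this argument with $\theta=-\pi/2$, which changes $w_g$ by a multiple of $e^{ih}$.
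\end{proof}

\subsection{Conditions for analyticity}

Join $-R$ to the poles by simple arcs in $\Pi$ that meet only at $-R$, and let $\ell(z)$ approach each pole along its arc. Near $z_p$ write $\tau:=z-z_p$.

\begin{definition}
The vector $\mathbf I[g]\in\mathbb C^P$ has the following $n_p$ components for each $p$.
\begin{itemize}
\item If $n_p=1$, write $e^{-ih}g=\tau^{\alpha-1}\sum_{k\ge0}\chi_k\tau^k$ with $\alpha=-ic_p\neq0$. If $\alpha$ is a negative integer, the component is the residue $\chi_{-\alpha}$. Otherwise it is the constant
\[
\int_{\ell(z)}e^{-ih}g\,d\zeta-\sum_{k\ge0}\frac{\chi_k\tau^{\alpha+k}}{\alpha+k}.
\]
\item If $n_p\ge2$ and $u\sim e_p\tau^{-n_p}$, call a ray on which $ie_p\tau^{1-n_p}<0$ a \emph{valley}; along it $e^{-ih}$ decays rapidly as $\tau\to0$. Choose $n_p$ consecutive valleys on the Riemann surface of $\log\tau$, so that the last is the first after one full turn. The components are the integrals $\int_{\ell(z_p)}e^{-ih}g\,d\zeta$ ending along these valleys.
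\end{itemize}
\end{definition}

Contours of the second kind are the standard rapid-decay cycles at an irregular singularity \cite{BE}.

\begin{proposition}\label{analytic}
The function $w_g$ is analytic in the closed upper half-plane if and only if $\mathbf I[g]=\mathbf 0$.
\end{proposition}

The proof is in the Appendix. Let $\mathbf A(\lambda)$ be the $P\times P$ matrix of $\mathbf I$ on $\mathcal R$, and put $\mathbf b(\lambda):=\mathbf I[1]$ and $D(\lambda):=\det\mathbf A(\lambda)$. The direction $\theta$ can be frozen locally, so these functions are analytic in $\lambda$ up to and including $\arg\lambda=0$. Differentiation in $\lambda$ multiplies $g$ by $-iz$, whence
\begin{equation}\label{Aprime}
\mathbf A'\rho=-i\bigl(\mathbf{AZ}\rho+\sigma(\rho)\mathbf b\bigr).
\end{equation}

\subsection{Eigenfunctions, the Jost solution, and the reflection coefficient}

\begin{corollary}\label{data}
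The zeros of $D$ in $0\le\arg\lambda<2\pi$ are exactly the negative eigenvalues. The kernel of $\mathbf A(\lambda_j)$ is spanned by a vector $\phi_j$ with $\sigma(\phi_j)=\lambda_j$, and $\Phi_j=w_{\phi_j}$. At all other $\lambda$ we have $W=w_{\lambda+\rho_\lambda}$, where $\rho_\lambda:=-\lambda\mathbf A^{-1}\mathbf b$. Moreover,
\begin{gather}
\beta(\lambda)=i\int_{-\infty}^\infty e^{-ih}(u-\rho_\lambda)\,dx,\qquad\lambda>0,\label{beta}\\
d\nu(E)=2\pi\sum_j|\lambda_j|\,\delta_{\lambda_j}(dE)+\frac{|\beta(E)|^2}{2\pi}\mathbf 1_{E>0}\,dE\quad\text{on }\mathbb R\setminus\{0\}.\label{nu}
\end{gather}
\end{corollary}

Formula \eqref{nu} is known for general potentials \cite{FR}, and \eqref{Wu} below is Wu's identity \cite{Wu16}. In the rational case both have short proofs, which we include.

\begin{proof}
Let $\lambda\notin[0,\infty)$. If $0\ne\rho\in\ker\mathbf A$, then $w_\rho\in\mathbb H^+$ by Lemma~\ref{infty} and Proposition~\ref{analytic}, and applying $\mathcal C^+$ to \eqref{ode} shows that it is an eigenfunction. Conversely, an eigenfunction with $\lambda<0$ solves \eqref{ode} for some $g=\rho\in\mathcal R$. It equals $w_\rho$ because $e^{ih}$ is not square integrable near $-\infty$. Hence $\mathbf A\rho=\mathbf0$.

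Now let $\lambda\neq0$ be real, $\mathbf A\rho=\mathbf0$ and $\Phi=w_\rho$. By \eqref{ode},
\begin{equation}\label{flux}
\tfrac12(|\Phi|^2)'=\I(\rho\Phi^*),
\end{equation}
and $\rho\Phi^*$ extends analytically to the lower half-plane. Integrating and closing the contour there gives $|\Phi(+\infty)|=0$. So the multiple of $e^{ih}$ in Lemma~\ref{infty} is absent, and $\Phi=\sigma(\rho)/(\lambda z)+O(z^{-2})$. Multiplying \eqref{flux} by $x$ and closing the contour again yields
\begin{equation}\label{Wu}
\|\Phi\|^2=-2\pi|\sigma(\rho)|^2/\lambda.
\end{equation}
Thus the kernel is trivial for $\lambda>0$, and $\sigma$ is injective on it for $\lambda<0$. Since $\int u\Phi\,dx=2\pi i\sigma(\rho)$, we also get $\nu(\{\lambda_j\})=2\pi|\lambda_j|$.

If $D(\lambda)\ne0$, then $Y:=w_{\lambda+\rho_\lambda}-1$ is analytic in $\Pi$ and $iY'+VY=\rho_\lambda-u$. For $\lambda\notin[0,\infty)$ it lies in $\mathbb H^+$, and applying $\mathcal C^+$ shows $Y=W-1$. By residues,
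\begin{equation}\label{msigma}
m(\lambda)=\mathrm{p.v.}\!\int uY\,dx=2\pi i\bigl(\sigma(\rho_\lambda)-c\bigr).
\end{equation}
The residue calculation also applies for $\lambda>0$, where \eqref{msigma} therefore gives the continuous boundary value of $m$. For such $\lambda$, integrating $(e^{-ih}Y)'$ gives \eqref{beta}. Integrating $\frac12(|Y|^2)'=\I((\rho_\lambda-u)Y^*)$ gives $|\beta|^2=2\I m$, which completes \eqref{nu}.
\end{proof}

\subsection{The Evans function and phase constants}

\begin{corollary}\label{phase}
The zeros $\lambda_j$ of $D$ are simple, and
\begin{equation}\label{gamma}
\gamma_j=\sum_pn_pz_p-\frac{i+\sigma(\mathbf Z\phi_j)}{\lambda_j}-\frac{iD''(\lambda_j)}{2D'(\lambda_j)}.
\end{equation}
\end{corollary}

\begin{proof}
Jacobi's formula, \eqref{Aprime} and \eqref{msigma} give
\begin{equation}\label{logD}
\frac{D'}D=-i\tr\mathbf Z+\frac{i\sigma(\rho_\lambda)}\lambda=-i\tr\mathbf Z+\frac{ic}\lambda+\frac{m(\lambda)}{2\pi\lambda}.
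\end{equation}
By \eqref{nu} the residue at $\lambda_j$ is $1$, so the zero is simple. The residue of $\rho_\lambda$ lies in $\ker\mathbf A(\lambda_j)$, and \eqref{logD} fixes it:
\[
\rho_\lambda=-i\phi_j/(\lambda-\lambda_j)+\rho^{[0]}+O(\lambda-\lambda_j).
\]
By \eqref{Aprime}, the constant term of $\mathbf A\rho_\lambda=-\lambda\mathbf b$ reads $\mathbf A\rho^{[0]}=\mathbf{AZ}\phi_j$. So $\rho^{[0]}=\mathbf Z\phi_j+\gamma\phi_j$ for some $\gamma$, and the constant term of \eqref{logD} shows that $\gamma$ is the right-hand side of \eqref{gamma}.

The constant Laurent coefficient of $W$ and the function $(z+\gamma)\Phi_j$ both solve $iw'+(\lambda_j+u)w=i\Phi_j+\lambda_j+\rho^{[0]}$. Both are bounded in $\Pi$ by Lemma~\ref{infty}, whereas $e^{ih}$ is unbounded as $z\to i\infty$. They therefore coincide.
\end{proof}

\section{Distribution of the scattering data}

To prove \eqref{neg}, we compare $\mathcal L$ with a boundary value problem for the Laplacian in $\Pi$. That problem separates exactly in the conformal coordinate $h$, on at most $3P$ strips. Strip decompositions are classical for quadratic differentials \cite{Strebel}, and Dirichlet-Neumann bracketing is a standard tool for Steklov and sloshing problems; see for example \cite{LPPS}. Until Section~\ref{refl} we fix $\lambda<0$.

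\subsection{A local form of the eigenvalue problem}

The \emph{index} of a quadratic form is the largest dimension of a subspace on which it is negative definite. Thus $\N(\lambda)$ is the complex index of the form $\langle(\mathcal L-\lambda)w,w\rangle$ on $H^{1/2}\cap\mathbb H^+$. Let $M$ be the index of
\[
\mathcal Q(F):=\langle|\mathcal D|F,F\rangle-\int_{\mathbb R}VF^2\,dx
\]
on real-valued $F\in H^{1/2}(\mathbb R)$.

\begin{lemma}\label{double}
$|M-2\N(\lambda)|\le P$.
\end{lemma}

\begin{proof}
Each $F$ is uniquely $w+w^*$ with $w\in H^{1/2}\cap\mathbb H^+$. Since $\int w^2dx=0$,
\[
\mathcal Q(F)=2\langle(\mathcal L-\lambda)w,w\rangle-2\R\int_{\mathbb R}uw^2\,dx.
\]
The first term has real index $2\N(\lambda)$. By residues, the second depends only on the $P$ complex numbers $w^{(q)}(z_p)$, $0\le q<n_p$, so its real rank is at most $2P$. It changes sign under $w\mapsto iw$, so it has at most $P$ squares of each sign.
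\end{proof}

For real functions on $\Pi$ put
\[
\mathcal E(F):=\iint_\Pi|\nabla F|^2\,dA-\int_{\mathbb R}VF^2\,dx.
\]
By Dirichlet's principle, $\mathcal E(F)\ge\mathcal Q(F|_{\mathbb R})$ for $F\in H^1(\Pi)$. The two forms agree on Poisson integrals of functions in $C_c^\infty(\mathbb R)$. Hence lower bounds for $M$ can be proved with trial functions in $H^1(\Pi)$. For upper bounds it is enough to consider these Poisson integrals, which are bounded and smooth.

\subsection{Decomposition into strips}

The function $V$ has $2P$ zeros. In this subsection and the next we assume that they are simple. If $2k$ of them are real, then $P-k$ lie in $\Pi$, and $S:=\{x\in\mathbb R:V(x)>0\}$ consists of $k$ bounded intervals. On each interval we use the coordinate $s=h(x)$. The total $s$-length of $S$ is $2\pi\N_0(\lambda)$.

\begin{definition}
For $x\in S$, the \emph{trajectory} $z(t;x)$ solves $dz/dt=i/V(z)$ with $z(0;x)=x$. It enters $\Pi$, and $h(z(t;x))=h(x)+it$ along it. Its \emph{lifetime} $T(x)\in(0,\infty]$ is the maximal time for which it remains in $\Pi$ and avoids the zeros of $V$.
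\end{definition}

\begin{lemma}\label{strips}
The set $X$ of points of $S$ whose trajectories end at a zero of $V$ has at most $2P$ elements. On each component $J$ of $S\setminus X$ the lifetime is a constant $T_J$. The maps
\[
\Psi_J(h(x)+it):=z(t;x)
\]
send the strips $h(J)\times(0,T_J)$ conformally onto disjoint open subsets of $\Pi$. The top edges of the strips with $T_J<\infty$ are mapped injectively onto disjoint subsets of $\{x\in\mathbb R:V(x)<0\}$.
\end{lemma}

\begin{proof}
The vector field $i/V$ is holomorphic on the Riemann sphere away from the zeros of $V$. It vanishes at the poles of $V$ and at $\infty$, so these points are not reached in finite time. A trajectory of finite lifetime therefore ends either at a zero of $V$ or at a real point where the field points downward, that is, where $V<0$. By backward uniqueness, the map $(x,t)\mapsto z(t;x)$ is injective, even when endpoints of the latter kind are included.

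Near a zero $\zeta$ there is a conformal coordinate $\tau$ with $h-h(\zeta)=\tau^2$. Exactly two flow lines end at $\zeta$, and only one of them lies in $\Pi$ if $\zeta$ is real. Hence $\#X\le2(P-k)+2k=2P$.

Suppose that $x_0\in J$ and $T(x_0)=T_0<\infty$. The inverse of $h$ continues analytically to a neighborhood of the segment $h(x_0)+i[0,T_0]$. Because $V$ is real on $\mathbb R$, the continued branch of $h$ has imaginary part $T_0$ on a real interval about the endpoint. So $T=T_0$ near $x_0$, and the set $\{x\in J:T(x)=T_0\}$ is open. At a limit point of this set in $J$, continuous dependence gives $T\le T_0$. Then $T$ is locally constant there too, and equals $T_0$. So the set is all of $J$.

Finally, $\Psi_J$ is injective and is locally an inverse of $h$, hence conformal.
\end{proof}

\begin{lemma}\label{oned}
Let $0<T\le\infty$, let $G$ be real and bounded with $G'\in L^2(0,T)$, and put $\mu:=\int_0^Te^{-2t}dt$ and $v:=\mu^{-1}\int_0^TGe^{-t}dt$. Then
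\[
\int_0^TG'^2\,dt-G(0)^2+G(T)^2\ge-\mu v^2,
\]
with equality for $G=ve^{-t}$. The term $G(T)^2$ is omitted if $T=\infty$.
\end{lemma}

\begin{proof}
For $T<\infty$ the left-hand side is the form of $-d^2/dt^2$ with $G'+G=0$ at both ends. If $G$ is an eigenfunction, then $G'+G$ is either zero or a Dirichlet eigenfunction. So the only nonpositive eigenvalue is $-1$, with eigenfunction $e^{-t}$.

For $T=\infty$ put $y:=\int G'e^{-t}dt=v/2-G(0)$. By the Cauchy-Schwarz inequality, the left-hand side is at least $2y^2-(v/2-y)^2=(y+v/2)^2-v^2/2$.
\end{proof}

The eigenvalue $-1$ does not depend on $T$. This is why the next estimate is independent of the shape of the potential.

\begin{proposition}\label{general}
$|M-2\N_0(\lambda)|\le3P$.
\end{proposition}

\begin{proof}
Let $F$ be a Poisson integral as above. On each strip put $G:=F\circ\Psi_J$, and let $\mu_J$ and $v_F(s)$ be the quantities of Lemma~\ref{oned} for $G(s,\cdot)$. The Dirichlet integral is conformally invariant, and $|ds|=|V\,dx|$ on the horizontal edges. Discarding the nonnegative contributions from outside the strips, we find
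\begin{align}
\mathcal E(F)&\ge\sum_J\int_{h(J)}\Bigl(\int_0^{T_J}(G_s^2+G_t^2)\,dt-G(s,0)^2+G(s,T_J)^2\Bigr)ds\notag\\
&\ge\sum_J\mu_J\int_{h(J)}\bigl((v_F')^2-v_F^2\bigr)\,ds.\label{bracket}
\end{align}
The second step uses Lemma~\ref{oned}, and the Cauchy-Schwarz inequality for $G_s$.

On an interval of length $L$, the form $\int(v'^2-v^2)ds$ has index $\lceil L/\pi\rceil$ on $H^1$ and index $\lceil L/\pi\rceil-1$ on $H^1_0$. There are at most $k+2P\le3P$ intervals $h(J)$, and their lengths $L_J$ sum to $2\pi\N_0$. Hence $M\le\sum\lceil L_J/\pi\rceil\le2\N_0+3P$.

For the lower bound take $G=v(s)e^{-t}$ on each strip, with $v\in C_c^\infty(h(J))$, and take $F=0$ elsewhere. Both inequalities in \eqref{bracket} become equalities. If $T_J=\infty$, cut $G$ off at large $t$. This makes $F$ smooth with compact support in $\overline\Pi$, and it preserves negative definiteness on a finite-dimensional space. Hence $M\ge\sum(\lceil L_J/\pi\rceil-1)\ge2\N_0-3P$.
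\end{proof}

\subsection{Imaginary residues}

\begin{proposition}\label{sharp}
If $\R c_p=0$ for all $p$, then $|M-2\N_0(\lambda)|\le P$.
\end{proposition}

\begin{proof}
The periods $2\pi ic_p$ of $h$ are real, so $\eta:=\I h$ is single-valued and vanishes on $\mathbb R$. Since $\eta=t$ along a trajectory, no trajectory returns to $\mathbb R$. Thus $T_J=\infty$ and $\mu_J=1/2$ for all $J$, and
\[
v_F(h(x))=2\int_0^\infty F(z(t;x))e^{-t}\,dt,\qquad x\in S\setminus X.
\]
Let $L_1,\dots,L_k$ be the $s$-lengths of the components of $S$. We will show that rejoining the strips over each component costs at most $P-k$ linear conditions in all.

\emph{The jumps.} Let $x_0\in X$. Its trajectory ends at a zero in $\Pi$. In the coordinate $\tau$ at that zero, the neighboring trajectories are the hyperbolas $\R\tau^2=h(x)-h(x_0)$. As $x\to x_0$ from either side, they converge to a path that turns onto one of the two outgoing flow lines. The same happens at any further zero on this path, and no zero is met twice because $\eta$ increases. By dominated convergence, for bounded continuous $F$ the one-sided limits of $v_F$ at $x_0$ are the integrals of $2Fe^{-\eta}d\eta$ along two such broken paths. These paths do not depend on $F$.

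At each zero $\zeta\in\Pi$ with $\eta(\zeta)>0$, label the outgoing lines first and second. Consider the two paths that leave $\zeta$ along these lines and take the first line at all later zeros. Let $\delta_\zeta(F)$ be the difference of their integrals. By induction on decreasing $\eta(\zeta)$, the integrals along any two broken paths from $\zeta$ differ by a fixed linear combination of these functionals. There are at most $P-k$ of them. Therefore the vector $[v_F]\in\mathbb R^X$ of jumps always lies in a fixed subspace $\mathcal J$ with $\dim\mathcal J\le P-k$.

\emph{Upper bound.} On a subspace of codimension at most $P-k$ the jumps vanish, and $v_F$ is in $H^1$ on each component of $S$. By \eqref{bracket},
\[
M\le\sum_{i=1}^k\lceil L_i/\pi\rceil+P-k\le2\N_0+P.
\]

\emph{Lower bound.} Let $v$ be in $H^1_0$ on each component of $S$, with $v|_X$ orthogonal to $\mathcal J$. Define $F_v:=v(s)e^{-t}$ on the strips and $F_v:=0$ elsewhere. Let $\Pi'$ be $\Pi$ with the zeros and poles of $V$ removed. On $\Pi'$ the coordinate $s+it=h$ is defined up to translation, so $\partial_s$, $\partial_t$ and $ds\,dt$ are globally defined. For $\varphi\in C_c^\infty(\Pi')$,
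\[
\iint F_v\,\partial_s\varphi\,ds\,dt=\frac12\sum_J\int v\,v_\varphi'\,ds
=-\frac12\int v'v_\varphi\,ds-\frac12\sum_Xv\,[v_\varphi].
\]
The last sum vanishes, so $\partial_sF_v=F_{v'}$ weakly in $\Pi'$. Integration by parts in $t$ gives $\partial_tF_v=-F_v$. The Dirichlet integral of $F_v$ is therefore $\frac12\int(v'^2+v^2)ds$.

The function $F_v$ is bounded and vanishes where $\eta<0$. This includes all large $z\in\Pi$, because $a=0$ implies $\eta=(\lambda+o(1))\I z$. Isolated points are removable for bounded functions of finite Dirichlet integral, so $F_v\in H^1(\Pi)$. Its trace is $v$ on $S$, and is zero where $V<0$ since $\eta<0$ just above such points. Consequently $\mathcal E(F_v)=\frac12\int(v'^2-v^2)ds$, and
\[
M\ge\sum_{i=1}^k(\lceil L_i/\pi\rceil-1)-(P-k)\ge2\N_0-P.\qedhere
\]
\end{proof}

\subsection{The reflection coefficient and the proof of Theorem~\ref{main}}\label{refl}

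The radiation of $u$ is controlled by the solitons of $-u$. We indicate the potential by a second argument.

\begin{proposition}\label{dual}
For all $\lambda>0$, $|\N(\lambda;u)-\N(-\lambda;-u)|\le P$.
\end{proposition}

The proof, given in the Appendix, identifies this difference with the spectral shift function of a finite-rank perturbation.

\begin{proof}[Proof of Theorem~\ref{main}]
When $V$ has simple zeros, \eqref{neg} follows from Lemma~\ref{double} and Propositions~\ref{general} and~\ref{sharp}. This omits finitely many $\lambda<0$. They are recovered because $\N$ is left-continuous and $\N_0$ is continuous. For $\lambda>0$ we have $\N_0(\lambda;u)=\N_0(-\lambda;-u)$, so \eqref{pos} follows from Proposition~\ref{dual}.

For optimality, fix $\delta>0$ and consider
\[
\psi_r(x):=\frac1{\log r}\log\frac{x+ir}{x+i}=\frac1{\log r}\int_0^\infty e^{i\xi x}\,\frac{e^{-\xi}-e^{-r\xi}}\xi\,d\xi.
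\]
As $r\to\infty$, $\psi_r\to1$ pointwise and $\langle\mathcal D\psi_r,\psi_r\rangle=O(1/\log r)$. By Fatou's lemma, the form of $\mathcal L$ with potential $2\delta/(1+x^2)$ is negative on $\psi_r$ for some $r$. Let $u$ be a sum of $P$ translates of this potential. As their separations grow, the cross terms between the corresponding translates of $\psi_r$ tend to zero. So for large separations, $\N(\lambda)\ge P$ for some $\lambda<0$. On the other hand $\N_0(\lambda)\le P\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{The number of solitons, and nonrational potentials}\label{conseq}

We now restore $\epsilon$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, every negative eigenvalue satisfies
\[
j-\kappa P\le\frac1{2\pi\epsilon}\int_{\mathbb R}[u+\lambda_j]_+\,dx\le j-1+\kappa P.
\]
If $a=0$, the number of negative eigenvalues is within $\kappa P$ of $(2\pi\epsilon)^{-1}\int[u]_+dx$. If $a\ne0$ there are infinitely many, and $\log|\lambda_j|=-2\pi\epsilon j/|a|+O(1)$ as $j\to\infty$.
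\end{corollary}

\begin{proof}
Apply \eqref{neg} at $\lambda=\lambda_j$, as $\lambda\downarrow\lambda_j$, and as $\lambda\uparrow0$. If $a\neq0$, then $u-ax^{-1}\mathbf 1_{|x|>1}$ is integrable, so $\int[u+\lambda]_+dx=|a|\log(1/|\lambda|)+O(1)$ as $\lambda\uparrow0$.
\end{proof}

\begin{corollary}\label{dense}
Let $u(x)=U(2\arctan x)/(1+x^2)$, where $U$ is real, continuous and $2\pi$-periodic. Let $E_r$ be the uniform distance from $U$ to the real trigonometric polynomials of degree at most $r$. Then for all $\epsilon>0$,
\[
\sup_{\lambda<0}|\N(\lambda)-\N_0(\lambda)|\le\inf_{r=0,1,2,\dots}\Bigl(r+1+\frac{E_r}\epsilon\Bigr).
\]
As $\epsilon\to0$, the right-hand side is $O(\epsilon^{-1/(q+1)})$ if $U\in C^q$, and $O(\log(1/\epsilon))$ if $U$ is analytic. For every Schwartz potential it is $O(\epsilon^{-\delta})$ for all $\delta>0$.
\end{corollary}

\begin{proof}
Let $U_r$ be a best approximation, and let $u^\pm$ be the potentials built from $U_r\pm E_r$. They are rational, and their only possible pole in $\Pi$ is at $i$, of order at most $r+1$. The residue is imaginary because $u^\pm=O(x^{-2})$. Since $u^-\le u\le u^+$, the min-max principle gives $\N(\lambda;u^-)\le\N(\lambda;u)\le\N(\lambda;u^+)$. Now apply \eqref{neg} with $\kappa=1$ and use $\|u^\pm-u\|_{L^1}\le2\pi E_r$. The rates follow from Jackson's bound $E_r=O(r^{-q})$ and from the exponential decay of $E_r$ for analytic $U$.
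\end{proof}

\section*{Appendix: Proofs}

\begin{proof}[Proof of Proposition~\ref{analytic}]
Loops around the chosen arcs generate the fundamental group of $\Pi\setminus\{z_p\}$. It therefore suffices to decide when $w=w_g$, continued along an arc, is analytic at its endpoint $z_p$.

Let $n_p=1$. Then $e^{ih}$ is $\tau^{-\alpha}$ times a nonvanishing analytic function. Integrate \eqref{wg} term by term. If $\alpha$ is not a negative integer, the only possible nonanalytic term is $e^{ih}$ times the constant of integration. If it is, the only such term is a multiple of $\chi_{-\alpha}e^{ih}\log\tau$. In both cases this term vanishes exactly when the corresponding component of $\mathbf I[g]$ does.

Let $n=n_p\ge2$. If $w$ is analytic at $z_p$, the integral in \eqref{wg}, which equals $ie^{-ih}w$, tends to zero along every valley. Conversely, suppose that the $n$ components vanish. On the ray $\tau=re^{i\varphi}$ put $y:=r^{1-n}/(n-1)$. Since $g=O(r^{-n})$, equation \eqref{ode} becomes
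\[
\frac{dw}{dy}=-(B+o(1))w+O(1)\quad\text{as }y\to\infty,\qquad B:=ie_pe^{i(1-n)\varphi}.
\]
By variation of constants, every solution is bounded if $\R B>0$. If $\R B<0$, the solution with $e^{-ih}w\to0$ is bounded. A ray of the latter kind lies in the sector of decay around a valley, and by Cauchy's theorem $e^{-ih}w$ has the same limit on the ray as on the valley. So $w$ is bounded on each ray with $\R B\ne0$, from the first chosen valley to the last inclusive.

The difference $w(\tau e^{2\pi i})-w(\tau)$ is a multiple of $e^{ih}$ that is bounded on the first valley, so it is zero. Thus $w$ is single-valued and is bounded on all but finitely many rays. Gronwall's inequality gives $|w|\le C\exp(C|\tau|^{1-n})$. The Phragm\'en-Lindel\"of theorem, applied in finitely many sectors of opening less than $\pi/(n-1)$, now shows that $w$ is bounded near $z_p$. The singularity is removable.
\end{proof}

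\begin{proof}[Proof of Proposition~\ref{dual}]
We use standard properties of the regularized determinant $\det_2$ \cite{Simon}. The operator $B_\lambda:=(\mathcal D-\lambda)^{-1}\mathcal C^+u$ is Hilbert-Schmidt on $\mathbb H^+$ for $\lambda\notin[0,\infty)$. Put $d(\lambda;u):=\det_2(I-B_\lambda)$. This determinant was used for BO in \cite{Talbut}; for its relation to $m$, which we derive first, compare \cite{KLV}.

For large negative $\lambda$ we have $-\log d=\sum_{q\ge2}q^{-1}\tr B_\lambda^q$. With the unitary Fourier transform and $\xi_{q+1}:=\xi_1$,
\[
\tr B_\lambda^q=\int_{(0,\infty)^q}\prod_{l=1}^q\frac{\hat u(\xi_l-\xi_{l+1})}{\sqrt{2\pi}\,(\xi_l-\lambda)}\,d\xi,
\]
and the integral converges absolutely. By cyclic symmetry it is $q$ times the integral over the region where $\xi_1=s$ is the smallest variable. Shifting the other variables by $s$ gives
\[
\frac1q\tr B_\lambda^q=\int_0^\infty\frac{\langle B_{\lambda-s}^{q-2}(\mathcal D-\lambda+s)^{-1}\mathcal C^+u,\mathcal C^+u\rangle}{2\pi(s-\lambda)}\,ds.
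\]
Summing the Neumann series and using \eqref{Wm}, we obtain
\[
\log d(\lambda;u)=\int_{-\infty}^\lambda\frac{m(t)}{2\pi t}\,dt=\frac1{2\pi}\int\frac1E\log\frac\lambda{\lambda-E}\,d\nu(E).
\]
The last expression continues analytically to $\I\lambda>0$ and vanishes as $\lambda\to i\infty$. As $\lambda$ approaches a nonzero real point, the imaginary part of the integrand stays bounded uniformly in $E$. It tends to $-\pi/|E|$ if $E/\lambda>1$ and to $0$ if $E/\lambda<1$. By \eqref{nu}, for real $\lambda\ne0$ that is not an eigenvalue,
\begin{equation}\label{argd}
\I\log d(\lambda+i0;u)=-\pi\N(\lambda;u).
\end{equation}

Now let $\I\lambda>0$. On all of $L^2(\mathbb R)$ write $\mathcal D-u=\mathcal A+K$, where $\mathcal A$ is block diagonal and $K$ is off-diagonal with respect to $\mathbb H^+\oplus(\mathbb H^+)^\perp$. The range of $(I-\mathcal C^+)u\mathcal C^+$ lies in $\mathcal R$, so $K$ has at most $P$ eigenvalues of each sign. Put
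\[
\Delta(\lambda):=\det\bigl(I+(\mathcal A-\lambda)^{-1}K\bigr).
\]
Following Krein's argument, add the rank-one terms of $K$ one at a time. This writes $\Delta$ as a product of factors $1+\omega\langle(\widetilde{\mathcal A}-\lambda)^{-1}e,e\rangle$ with $\widetilde{\mathcal A}$ self-adjoint. Such a factor has argument in $(0,\pi)$ if $\omega>0$ and in $(-\pi,0)$ if $\omega<0$. So the branch of $\log\Delta$ that vanishes at $i\infty$ satisfies $|\I\log\Delta|\le\pi P$.

With $G:=(\mathcal D-\lambda)^{-1}$ we have
\[
I-Gu=G(\mathcal A-\lambda)\bigl(I+(\mathcal A-\lambda)^{-1}K\bigr).
\]
The Hilbert-Schmidt operator $Gu$ has no nonzero eigenvalue, because $e^{i(\lambda x+\omega f(x))}\notin L^2(\mathbb R)$ for every $\omega\in\mathbb C$. Hence $\det_2(I-Gu)=1$. The first block of $G(\mathcal A-\lambda)$ has regularized determinant $d(\lambda;u)$. Complex conjugation shows that the second has $d(-\lambda^*;-u)^*$. The correction factor in the product rule for $\det_2$ is $e^{-\tr(GK)}$, which equals $1$ since $GK$ is off-diagonal. Therefore
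\[
d(\lambda;u)\,d(-\lambda^*;-u)^*\,\Delta(\lambda)=1.
\]
Take the logarithms that vanish at $i\infty$, and let $\lambda$ approach the positive axis. By \eqref{argd},
\[
\pi\bigl(\N(\lambda;u)-\N(-\lambda;-u)\bigr)=\I\log\Delta(\lambda+i0),
\]
provided $-\lambda$ is not an eigenvalue for $-u$. This proves the bound at such points, and one-sided continuity gives it at the others.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FA} A.~S. Fokas and M.~J. Ablowitz, The inverse scattering transform for the Benjamin-Ono equation: A pivot to multidimensional problems, \emph{Stud. Appl. Math.} 68:1--10 (1983).

\bibitem{Wu16} Y.~Wu, Simplicity and finiteness of discrete spectrum of the Benjamin-Ono scattering operator, \emph{SIAM J. Math. Anal.} 48:1348--1367 (2016).

\bibitem{Wu17} Y.~Wu, Jost solutions and the direct scattering problem of the Benjamin-Ono equation, \emph{SIAM J. Math. Anal.} 49:5158--5206 (2017).

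\bibitem{FR} R.~L. Frank and L.~Read, Direct and inverse scattering for the Benjamin-Ono equation, arXiv:2612.41256.

\bibitem{KAS} Y.~Kodama, M.~J. Ablowitz, and J.~Satsuma, Direct and inverse scattering problems of the nonlinear intermediate long wave equation, \emph{J. Math. Phys.} 23:564--576 (1982).

\bibitem{MW1} P.~D. Miller and A.~N. Wetzel, Direct scattering for the Benjamin-Ono equation with rational initial data, arXiv:1504.07610.

\bibitem{BGGM} E.~Blackstone, L.~Gassot, P.~G\'erard, and P.~D. Miller, The Benjamin-Ono initial-value problem for rational data with application to long-time asymptotics and scattering, arXiv:2410.14870.

\bibitem{M81} Y.~Matsuno, Number density function of Benjamin-Ono solitons, \emph{Phys. Lett. A} 87:15--17 (1981).

\bibitem{M82} Y.~Matsuno, Asymptotic properties of the Benjamin-Ono equation, \emph{J. Phys. Soc. Jpn.} 51:667--674 (1982).

\bibitem{MW2} P.~D. Miller and A.~N. Wetzel, The scattering transform for the Benjamin-Ono equation in the small-dispersion limit, arXiv:1505.02700.

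\bibitem{Gassot} L.~Gassot, Lax eigenvalues in the zero-dispersion limit for the Benjamin-Ono equation on the torus, arXiv:2301.03919.

\bibitem{KLV} R.~Killip, T.~Laurens, and M.~Vi\c{s}an, Sharp well-posedness for the Benjamin-Ono equation, \emph{Invent. Math.} 236:999--1054 (2024).

\bibitem{BE} S.~Bloch and H.~Esnault, Homology for irregular connections, \emph{J. Th\'eor. Nombres Bordeaux} 16:357--371 (2004).

\bibitem{Strebel} K.~Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\bibitem{LPPS} M.~Levitin, L.~Parnovski, I.~Polterovich, and D.~A. Sher, Sloshing, Steklov and corners: Asymptotics of Steklov eigenvalues for curvilinear polygons, arXiv:1908.06455.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Talbut} B.~Talbut, Low regularity conservation laws for the Benjamin-Ono equation, arXiv:1812.00505.

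\end{thebibliography}

\end{document}
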